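\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[all]{xy}
\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\title[Bricks over complete path algebras]{The second brick-Brauer--Thrall conjecture and Demonet's conjecture fail for noetherian complete path algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the bricks over a complete path algebra with two vertices, three arrows and one quantum Serre relation, for a generic value of the parameter. The algebra is noetherian on both sides and satisfies a polynomial identity. It has infinitely many bricks, but at most two of each dimension, and every integer vector is the $g$-vector of a two-term presilting complex. Hence the second brick-Brauer--Thrall conjecture, Demonet's conjecture and Enomoto's semibrick conjecture do not extend from finite-dimensional algebras to noetherian complete path algebras, in any characteristic. The conjectures for finite-dimensional algebras are not settled here.
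\end{abstract}
\maketitle

\section{Introduction}

In \cite{AIR}, Adachi, Iyama and Reiten introduced $\tau$-tilting theory, which relates the torsion classes of a finite-dimensional algebra to its two-term silting complexes. Demonet, Iyama and Jasso then showed that there are only finitely many basic two-term silting complexes precisely when the algebra is \emph{brick-finite} \cite{DIJ}. This means that, up to isomorphism, only finitely many finite-dimensional modules have a division ring as their endomorphism ring. Three conjectures predict that much weaker conditions already force brick-finiteness. For a finite-dimensional algebra over an algebraically closed field, they read as follows.
\begin{enumerate}[label=(C\arabic*)]
\item If there are finitely many bricks of each dimension, then the algebra is brick-finite.
\item If every integer vector is the $g$-vector of a two-term presilting complex, then the algebra is brick-finite.
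\item If every semibrick, that is, every set of pairwise $\Hom$-orthogonal bricks, is finite, then the algebra is brick-finite.
\end{enumerate}
The first is the second brick-Brauer--Thrall conjecture of Mousavand \cite{Mou} and of Schroll and Treffinger \cite{ST}. The second goes back to a question of Demonet \cite{Dem}, and the third is due to Enomoto \cite{Eno}. Conjecture (C1) was proved for special biserial algebras in \cite{STV} and for biserial algebras in \cite{MP}, and its relation to (C2) was studied by Pfeifer \cite{Pfe}. Asai proved the weakening of (C2) in which the $g$-vector cones are assumed to cover all real vectors \cite{Asa}.

All three statements make sense for quotients of complete path algebras, and silting theory has been developed in this direction: by Kimura \cite{Kim} and Gnedin \cite{Gne} for algebras which are module-finite over a complete local ring, and by Kaipel, Labardini-Fragoso and Terland \cite{KLT} for complete path algebras. One may therefore ask how far the conjectures extend. In the module-finite case, the maximal ideal of the base ring annihilates every brick, so the bricks are those of a finite-dimensional algebra. The purpose of this article is to show that all three conjectures fail once module-finiteness is relaxed to being noetherian and satisfying a polynomial identity.

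The closest earlier example known to us concerns artinian rings. Ringel \cite{Rin} studied Kronecker bimodules twisted by a derivation of the ground field. Over a suitable differential field, a result of Cozzens \cite{Coz} makes the usual one-parameter family of regular modules collapse. We borrow the idea of twisting the Kronecker bimodule. However, the ground field stays central, and the twist is carried by two loops. We also mention that the $g$-vector fans of brick-finite algebras with two simple modules were determined in \cite{AHIKM}.

We now describe the results. Let $K$ be an algebraically closed field and let $q\in K^\times$. Let $\Lambda$ be the complete path algebra of the quiver
\[
\xymatrix{1\ar@(ul,dl)_{s}\ar[r]^{b} & 2\ar@(ur,dr)^{t}}
\]
modulo the closed ideal generated by
\[
t^2b-(1+q)\,tbs+q\,bs^2 .
\]
Let $e$ be the least positive integer with $1+q+\dots+q^{e-1}=0$, and put $e=\infty$ if there is none. We have $e=\infty$ if $q$ is not a root of unity, and also if $q=1$ and $\operatorname{char}K=0$. Thus, this case occurs over every algebraically closed field other than the fields $\overline{\mathbb F}_p$.
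\begin{enumerate}[label=(\Alph*)]
\item The algebra $\Lambda$ is left and right noetherian and satisfies a polynomial identity. If $e=\infty$, it has exactly one brick of each of the dimension vectors
\[
(n,n+1),\qquad (1,1),\qquad (n+1,n)\qquad (n\geq 0),
\]
and no other bricks. Moreover, every semibrick has at most two elements. Hence (C1) and (C3) fail for $\Lambda$.
\item If $e=\infty$, every vector in $\mathbb Z^2$ is the $g$-vector of a two-term presilting complex of finitely generated projective $\Lambda$-modules, and there are infinitely many indecomposable such complexes. Hence (C2) fails for $\Lambda$, as does the analogue of Asai's theorem.
\item If $e<\infty$, the least dimension in which $\Lambda$ has infinitely many bricks is $2e$, and $(1,-1)$ is not the $g$-vector of a two-term presilting complex.
\end{enumerate}
These results do not decide the conjectures in their original, finite-dimensional form. Indeed, if $e=\infty$, every finite-dimensional quotient of $\Lambda$ is brick-finite.

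Section 2 contains the basic properties of $\Lambda$ and the facts about the Kronecker quiver that we need. In Section 3, we classify the bricks and prove (A). Section 4 treats presilting complexes and contains the proof of (B). In Section 5, we prove (C) and describe the consequences for finite-dimensional quotients.

\section{Notation and setup}

Paths are composed from right to left, and $e_1,e_2$ denote the trivial paths. Modules are left modules, and bricks are finite-dimensional. For $i\in\mathbb Z$, define $[i]\in K$ by $[0]=0$ and $[i+1]-[i]=q^i$. Thus, for $i\geq1$, we have $[i]=1+q+\dots+q^{i-1}$ and $[-i]=-q^{-i}[i]$.

Identifying the path $t^ibs^j$ with the monomial $t^is^j$, we obtain
\[
\Lambda=\begin{pmatrix}K[[s]]&0\\ X&K[[t]]\end{pmatrix},\qquad
X=e_2\Lambda e_1=K[[s,t]]\big/\big((t-s)(t-qs)\big).
\]
Put $a=tb-bs\in X$. The definition of $a$ and the defining relation of $\Lambda$ may be written as
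\begin{equation}\label{eq:rel}
tb=bs+a,\qquad ta=q\,as .
\end{equation}
Since $[j+1]=1+q[j]$, induction gives
\begin{equation}\label{eq:pow}
t^jb=bs^j+[j]\,as^{j-1},\qquad t^ja=q^jas^j\qquad (j\geq1).
\end{equation}

\begin{proposition}\label{prop:ring}
The algebra $\Lambda$ is semiperfect, is left and right noetherian, and satisfies the identity $(xy-yx)(zw-wz)=0$.
\end{proposition}
\begin{proof}
The rings $e_i\Lambda e_i$ are local, so $\Lambda$ is semiperfect. By Weierstrass division, $X$ is free with basis $a,b$, both over $K[[s]]$ and over $K[[t]]$. Therefore $\Lambda$ is finitely generated on either side over the noetherian subring $K[[s]]\times K[[t]]$. Finally, every commutator lies in the ideal $X$, whose square in $\Lambda$ is zero.
\end{proof}

A finite-dimensional $\Lambda$-module is the same as a finite-dimensional representation $M=(M_1,M_2;s,t,b)$ of the quiver in which $s$ and $t$ are nilpotent and the relation holds. Forgetting the loops, but remembering $a$, we get a representation
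\[
\overline M=(M_1,M_2;a,b)
\]
of the Kronecker quiver. We call representations of the Kronecker quiver \emph{Kronecker modules}. The \emph{slope} of a nonzero module or Kronecker module $Z$ is $\mu(Z)=\dim Z_1/\dim Z$. We use the following classical facts, for which we refer to \cite[Section VIII.7]{ARS}.
\begin{enumerate}[label=(K\arabic*)]
\item For each $n\geq0$, there is a unique indecomposable Kronecker module of dimension vector $(n,n+1)$, and a unique one of dimension vector $(n+1,n)$. Their endomorphism rings are $K$. All other indecomposables have slope $\frac12$.
\item On an indecomposable of slope $\frac12$, either $a$ is bijective, or $b$ is bijective and $b^{-1}a$ is nilpotent. There are no nonzero homomorphisms, in either direction, between indecomposables of these two kinds.
\item If $Z$ and $Z'$ are indecomposable and $\mu(Z)>\mu(Z')$, then $\Hom(Z,Z')=0$.
\item Fix $n\geq 0$. A direct sum of indecomposables of dimension vectors $(n,n+1)$ and $(n+1,n+2)$ has no self-extensions. The same is true for $(n+1,n)$ and $(n+2,n+1)$.
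\end{enumerate}
For a Kronecker module $Z=(Z_1,Z_2;a,b)$, put $Z^q=(Z_1,Z_2;qa,b)$. This twist preserves indecomposability, dimension vectors and the two kinds in (K2).

\section{Bricks over $\Lambda$}

We first construct the bricks. Let $L$ be the infinite-dimensional representation of the quiver given by $L_1=L_2=K[y,y^{-1}]$ and
\begin{equation}\label{eq:L}
b\,y^i=y^{i+1},\qquad s\,y^i=[i]\,y^{i-1},\qquad t\,y^i=[i]\,y^{i-1}.
\end{equation}
Then $a\,y^i=([i+1]-[i])y^i=q^iy^i$, and so $ta=q\,as$ on $L$. For $j\in\mathbb Z$, let $L^{\leq j}$ be the subrepresentation spanned by the $y^i$ with $i<j$ at vertex $1$ and by the $y^i$ with $i\leq j$ at vertex $2$.

\begin{definition}\label{def:list}
Let $n\geq0$.
\begin{enumerate}[label=$(\roman*)$]
\item Let $P_n\subset L$ be spanned by $1,y,\dots,y^{n-1}$ at vertex $1$ and by $1,y,\dots,y^n$ at vertex $2$. It is a subrepresentation because $[0]=0$.
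\item Let $I_n=L^{\leq0}/(L^{\leq -n-1}+P_0)$. It has the basis $y^{-n-1},\dots,y^{-1}$ at vertex $1$ and the basis $y^{-n},\dots,y^{-1}$ at vertex $2$.
\item Let $R$ be given by $R_1=R_2=K$, $b=1$ and $s=t=0$. Thus $R\cong L^{\leq j}/L^{\leq j-1}$ for all $j$.
\end{enumerate}
We put $\mathcal B=\{P_n\mid n\geq0\}\cup\{R\}\cup\{I_n\mid n\geq0\}$.
\end{definition}

The loops lower the degree, so the members of $\mathcal B$ are $\Lambda$-modules. The simple modules are $P_0$ and $I_0$. After rescaling the bases, $\overline{P_n}$ and $\overline{I_n}$ are the usual normal forms of the indecomposables in (K1). Hence $\End(\overline Z)=K$ for every $Z\in\mathcal B$, and in particular $Z$ is a brick. Every slope of an indecomposable Kronecker module is the slope of exactly one member of $\mathcal B$.

\begin{example}
Let $q=1$. Then $P_n$ consists of the polynomials of degree less than $n$ at vertex $1$ and those of degree at most $n$ at vertex $2$. The arrow $b$ is multiplication by $y$, both loops act as $d/dy$, and $a$ is the inclusion.
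\end{example}

\begin{lemma}\label{lem:hom}
Let $Z,Z'\in\mathcal B$ with $\mu(Z)\leq\mu(Z')$. Then $\Hom_\Lambda(Z,Z')\neq0$, unless $(Z,Z')=(P_0,I_0)$.
\end{lemma}
\begin{proof}
For $m\leq n$, we have an inclusion $P_m\to P_n$ and a surjection $I_n\to I_m$. The composition $P_m\subset L^{\leq m}\to L^{\leq m}/L^{\leq m-1}\cong R$ is nonzero, and it is surjective if $m\geq1$. The natural map $R\cong L^{\leq-n}/L^{\leq -n-1}\to I_n$ is nonzero, and it is injective if $n\geq1$. Consequently, the composition $P_m\to R\to I_n$ is nonzero unless $m=n=0$.
\end{proof}

To see that there are no other bricks, we decompose $\overline M$ and examine which summands are preserved by the loops.

\begin{lemma}\label{lem:sub}
Let $M$ be a finite-dimensional $\Lambda$-module, and let $\overline M=U\oplus U'$ be a decomposition of Kronecker modules such that $\Hom(U,(U')^q)=0$. Then $U$ is a $\Lambda$-submodule of $M$.
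\end{lemma}
\begin{proof}
Let $f_1\colon U_1\to U_1'$ and $f_2\colon U_2\to U'_2$ be the components of $s$ and $t$, respectively. Since $a$ maps $U_1$ into $U_2$, the equations \eqref{eq:rel} give $f_2b=bf_1$ and $f_2a=q\,af_1$. Thus $(f_1,f_2)$ is a homomorphism $U\to(U')^q$, and hence is zero.
\end{proof}

\begin{lemma}\label{lem:slope}
Let $Z\in\mathcal B$, and let $M\neq0$ be a finite-dimensional $\Lambda$-module such that all indecomposable summands of $\overline M$ have slope $\mu(Z)$. Assume that $\dim M<2e$, which is no restriction if $e=\infty$. Then $M$ has a submodule isomorphic to $Z$ and a quotient isomorphic to $Z$.
\end{lemma}
\begin{proof}
Suppose first that $Z\neq R$. By (K1), we may assume that $\overline M=\overline Z\otimes V$ for a vector space $V\neq 0$. Let $s_Z$ and $t_Z$ denote the actions of the loops on $Z$. Both $(s,t)$ and $(s_Z\otimes1,t_Z\otimes1)$ satisfy \eqref{eq:rel} with the same $a$ and $b$. Their difference is therefore a homomorphism $\overline Z\otimes V\to\overline Z{}^{\,q}\otimes V$. The formulas
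\[
\kappa_1(y^i)=q^{-i-1}y^i,\qquad \kappa_2(y^i)=q^{-i}y^i
\]
define an isomorphism $\kappa\colon\overline Z\to\overline Z{}^{\,q}$. Since $\End(\overline Z)=K$, there is $\nu\in\End_K(V)$ such that
\[
s=s_Z\otimes1+\kappa_1\otimes\nu,\qquad t=t_Z\otimes1+\kappa_2\otimes\nu .
\]
With respect to the subspaces $y^i\otimes V$, these operators are block triangular, and their diagonal blocks are nonzero scalars times $\nu$. As $s$ and $t$ are nilpotent, so is $\nu$. A nonzero vector in $\ker\nu$ now gives an embedding $Z\to M$, and a nonzero linear form vanishing on $\operatorname{im}\nu$ gives a surjection $M\to Z$.

Suppose instead that $Z=R$. By (K2), we may write $\overline M=U\oplus U'$, where $a$ is bijective on $U$, while on $U'$ the map $b$ is bijective and $b^{-1}a$ is nilpotent. By (K2) and Lemma~\ref{lem:sub}, $U$ is a $\Lambda$-submodule. Assume that $U\neq0$, and let $j\geq1$ be minimal with $s^jU_1=0$. Since $U_2=aU_1$, the second equation in \eqref{eq:pow} shows that $t^jU_2=0$. The first one then gives $[j]\,as^{j-1}U_1=0$, so that $[j]=0$. But then $\dim M\geq2\dim U_1\geq2j\geq2e$, contrary to our assumption. Hence $U=0$. In particular, $b$ is bijective on $M$, and $a$ is neither injective nor surjective.

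By \eqref{eq:rel}, $\ker a$ is stable under $s$, so it contains a vector $v\neq0$ with $sv=0$. Then $tbv=bsv+av=0$, and so $v$ and $bv$ span a copy of $R$. Similarly, $\operatorname{im}a$ is stable under $t$, so there is a linear form $\lambda\neq0$ on $M_2$ with $\lambda a=0$ and $\lambda t=0$. Then $\lambda bs=\lambda(tb-a)=0$, and so $(\lambda b,\lambda)$ is a surjection $M\to R$.
\end{proof}

\begin{theorem}\label{thm:bricks}
Every brick $M$ over $\Lambda$ with $\dim M<2e$ is isomorphic to a member of $\mathcal B$. In particular, if $e=\infty$, then $\mathcal B$ is a complete list of bricks.
\end{theorem}
\begin{proof}
Let $Z_-,Z_+\in\mathcal B$ be such that $\mu(Z_-)$ and $\mu(Z_+)$ are the least and the greatest slope of an indecomposable summand of $\overline M$. Fix a decomposition of $\overline M$ into indecomposables. By (K3) and Lemma~\ref{lem:sub}, the sum of the summands of slope $\mu(Z_+)$ is a $\Lambda$-submodule $M'$, and the sum of the summands of slope greater than $\mu(Z_-)$ is a $\Lambda$-submodule $M''$. Applying Lemma~\ref{lem:slope} to $M'$ and to $M/M''$, we obtain an embedding $Z_+\to M$ and a surjection $M\to Z_-$.

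If $Z_-\neq P_0$, Lemma~\ref{lem:hom} provides a nonzero map $Z_-\to Z_+$, and hence a nonzero map $Z_-\to M$. If $Z_-=P_0$, then $M_2\neq0$, and a nonzero vector in $\ker t$ provides a nonzero map $Z_-\to M$. In both cases, we get a nonzero endomorphism $M\to Z_-\to M$. It is invertible since $M$ is a brick, so the surjection $M\to Z_-$ is an isomorphism.
\end{proof}

\begin{corollary}\label{cor:A}
Let $e=\infty$. Then $\Lambda$ has two bricks of each odd dimension, one brick of dimension $2$, and no others. The only semibrick with more than one element is $\{P_0,I_0\}$.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{thm:bricks} and Lemma~\ref{lem:hom}.
\end{proof}

Together with Proposition~\ref{prop:ring}, this proves (A).

\section{Two-term presilting complexes}

A \emph{two-term complex} is a complex $T=(T^{-1}\to T^0)$ of finitely generated projective $\Lambda$-modules. It is \emph{presilting} if $\Hom(T,T[1])=0$ in the homotopy category. Its \emph{$g$-vector} is $[T^0]-[T^{-1}]$, written in the basis $[\Lambda e_1],[\Lambda e_2]$.

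A matrix $d\in X^{m\times n}$ defines, by right multiplication, a two-term complex
\[
T(d)=\big((\Lambda e_2)^m\to(\Lambda e_1)^n\big)
\]
with $g$-vector $(n,-m)$. This complex is presilting if and only if the map
\[
\Phi_d\colon K[[t]]^{m\times m}\oplus K[[s]]^{n\times n}\longrightarrow X^{m\times n},\qquad (F,G)\longmapsto Fd+dG,
\]
is surjective. We treat the cases $m\neq n$ and $m=n$ separately. In the first case, the complexes are induced from the Kronecker subalgebra spanned by $e_1,e_2,a,b$, and the value of $e$ plays no role.

\begin{proposition}\label{prop:offdiag}
Let $m,n\geq1$ and assume that $r=|n-m|\neq0$. Let $d=d^{m,n}\in X^{m\times n}$ be the matrix whose nonzero entries are
\[
\begin{aligned}
d_{i,i}&=b,& d_{i,i+r}&=a &&(1\leq i\leq m),&&\text{if } m<n,\\
d_{i,i}&=b,& d_{i+r,i}&=a &&(1\leq i\leq n),&&\text{if } m>n .
\end{aligned}
\]
Then $T(d)$ is presilting.
\end{proposition}
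\begin{proof}
Write $d=\alpha a+\beta b$ with $\alpha,\beta\in K^{m\times n}$, and consider the Kronecker module $Z=(K^n,K^m;\alpha,\beta)$. Sorting the basis vectors by their indices modulo $r$, we see that $Z$ is a direct sum of $r$ indecomposables. Their dimension vectors have the form $(l+1,l)$ if $m<n$ and $(l,l+1)$ if $m>n$, where $l$ takes at most two consecutive values. By (K1), the module $Z^{(j)}=(K^n,K^m;q^j\alpha,\beta)$ is isomorphic to $Z$ for all $j\geq0$. By (K4), we get $\Ext^1(Z^{(j)},Z)=0$. By the standard description of extensions of quiver representations, this says that the map
\begin{equation}\label{eq:ext}
K^{m\times m}\oplus K^{n\times n}\to K^{m\times n}\oplus K^{m\times n},\qquad (F,G)\mapsto(q^jF\alpha+\alpha G,\;F\beta+\beta G),
\end{equation}
is surjective.

Let $X'\subset X$ be the linear span of all $as^j$ and $bs^j$. For scalar matrices $F$ and $G$, the equations \eqref{eq:pow} yield
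\[
\Phi_d(Ft^j,Gs^j)=(q^jF\alpha+\alpha G)\,as^j+(F\beta+\beta G)\,bs^j+[j]\,F\beta\,as^{j-1},
\]
where the last term is absent if $j=0$. Using the surjectivity of \eqref{eq:ext} and induction on $j$, we conclude that $\Phi_d$ restricts to a surjection
\begin{equation}\label{eq:poly}
K[t]^{m\times m}\oplus K[s]^{n\times n}\longrightarrow (X')^{m\times n}.
\end{equation}

It remains to pass to power series. Grade $K[s]$, $K[t]$ and $X'$ by $\deg b=0$ and $\deg s=\deg t=\deg a=1$. Put $w_i=\lfloor i/r\rfloor$ if $m<n$, and $w_i=-\lfloor i/r\rfloor$ if $m>n$. In each of the three matrix spaces in \eqref{eq:poly}, give an entry of degree $l$ at position $(i,j)$ the weight $l+w_i-w_j$. Weights are additive under matrix multiplication, and $d$ is homogeneous of weight $0$. Hence \eqref{eq:poly} preserves weights, and is surjective in each weight. The source and the target of $\Phi_d$ are the direct products of these weight spaces, and $\Phi_d$ is the product of its homogeneous components. Therefore $\Phi_d$ is surjective.
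\end{proof}

\begin{proposition}\label{prop:diag}
Let $e=\infty$, and let $d\in X^{n\times n}$ be $b$ times the identity matrix. Then $T(d)$ is presilting.
\end{proposition}
\begin{proof}
It suffices to show that $X=K[[t]]\,b+b\,K[[s]]$. We have $X=aK[[s]]\oplus bK[[s]]$. Given scalars $c_1,c_2,\dots$, put $h(z)=\sum_{j\geq1}c_j[j]^{-1}z^j$. By \eqref{eq:pow}, we get
\[
h(t)\,b-b\,h(s)=\sum_{j\geq1}c_j\,as^{j-1}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:silting}
Let $e=\infty$. Then every vector in $\mathbb Z^2$ is the $g$-vector of a two-term presilting complex. Moreover, there are infinitely many pairwise non-isomorphic indecomposable two-term presilting complexes.
\end{theorem}
\begin{proof}
The vectors $(n,-m)$ with $m,n\geq1$ are covered by Propositions~\ref{prop:offdiag} and~\ref{prop:diag}. If the two coordinates are both nonnegative or both nonpositive, take a complex concentrated in one degree. For $(-n,m)$ with $m,n\geq1$, take the zero map $(\Lambda e_1)^n\to(\Lambda e_2)^m$, which is presilting because $\Hom_\Lambda(\Lambda e_1,\Lambda e_2)=0$.

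For the second statement, we show that $T_n=T(d^{n,n+1})$ is indecomposable for all $n\geq1$. Applying $\Hom_\Lambda(-,P_n)$ to its differential gives the map
\[
(P_n)_1^{\,n+1}\to(P_n)_2^{\,n},\qquad (z_1,\dots,z_{n+1})\mapsto(bz_i+az_{i+1})_{1\leq i\leq n}.
\]
On nonzero polynomials, $b$ raises the degree by one and $a$ preserves it. A nonzero element of the kernel would thus consist of $n+1$ nonzero polynomials of distinct degrees less than $n$, which is impossible. Both spaces have dimension $n(n+1)$, so the map is bijective.

The differential of $T_n$ has entries in the radical of the semiperfect ring $\Lambda$. Hence a direct summand of $T_n$ in the homotopy category is isomorphic to a direct summand $(\Lambda e_2)^{m'}\to(\Lambda e_1)^{n'}$ in the category of complexes. The functor $\Hom_\Lambda(-,P_n)$ makes its differential bijective as well, so that $n'n=m'(n+1)$. It follows that $(m',n')$ equals $(0,0)$ or $(n,n+1)$.
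\end{proof}

The same construction shows that the analogue of Asai's theorem \cite{Asa} fails. For $r=2$ and $m$ odd, the complex in Proposition~\ref{prop:offdiag} splits into two summands, according to the parity of the indices. Their $g$-vectors are $(l+1,-l)$ and $(l+2,-l-1)$ if $m<n$, and $(l,-l-1)$ and $(l+1,-l-2)$ if $m>n$. Every $l\geq0$ occurs. The cones spanned by these pairs cover the quadrant $\mathbb R_{\geq0}\times\mathbb R_{\leq0}$, except for the ray through $(1,-1)$. If $e=\infty$, this ray is supplied by Proposition~\ref{prop:diag}. Thus, the cones of two-term presilting complexes cover $\mathbb R^2$, although $\Lambda$ is not brick-finite. This completes the proof of (B).

\section{The case of finite $e$ and finite-dimensional quotients}

We now show that the assumption $e=\infty$ in (A) and (B) is necessary.

\begin{theorem}\label{thm:finite}
Let $e<\infty$. Then the following hold.
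\begin{enumerate}[label=$(\roman*)$]
\item There are infinitely many bricks of dimension vector $(e,e)$, and only finitely many of dimension less than $2e$.
\item The vector $(1,-1)$ is not the $g$-vector of a two-term presilting complex.
\end{enumerate}
\end{theorem}
\begin{proof}
$(i)$ The second claim follows from Theorem~\ref{thm:bricks}. For the first, note that $[i+e]=[i]+q^i[e]=[i]$. The operators \eqref{eq:L} on $K[y]$ therefore commute with multiplication by $y^e$. For each $\lambda\in K$, they induce a $\Lambda$-module $M(\lambda)$ with the space $K[y]/(y^e-\lambda)$ at both vertices.

Let $f=(f_1,f_2)$ be an endomorphism of $M(\lambda)$. Since $[i]\neq0$ for $0<i<e$, the kernel of $s$ is spanned by $1$, so $f_1(1)=c\cdot1$ for some $c\in K$. Suppose that $f_1(y^i)=cy^i$. Then $f_2b=bf_1$ gives $f_2(y^{i+1})=cy^{i+1}$. Since $a$ is bijective and multiplies $y^{i+1}$ by a scalar, $f_2a=af_1$ gives $f_1(y^{i+1})=cy^{i+1}$. Thus $f_1=c$, and $f_2=af_1a^{-1}=c$. Hence $M(\lambda)$ is a brick. The determinant of $a^{-1}b$ is an isomorphism invariant, and it equals $\lambda$ times a nonzero constant. So the modules $M(\lambda)$ are pairwise non-isomorphic.

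$(ii)$ Suppose that $T$ is such a complex. We may assume that its differential is a radical map. Since $T$ is presilting, every homomorphism $T^{-1}\to T^0$ is then radical, so $T^{-1}$ and $T^0$ have no common indecomposable summand. Hence $T=T(d)$ for some $d\in X$. Regarding $X$ as a commutative ring, the surjectivity of $\Phi_d$ says that $X=(K[[t]]+K[[s]])\,d$. Then $d$ is a unit, and $X=K[[t]]+K[[s]]$. However, the homogeneous part of $X$ of degree $e$ is two-dimensional, while $t^e=s^e$ in $X$ by \eqref{eq:pow}. This is a contradiction.
\end{proof}

This proves (C). We end by recording what the above says about finite-dimensional algebras.

\begin{corollary}
\leavevmode
\begin{enumerate}[label=$(\roman*)$]
\item If $e=\infty$, then every finite-dimensional quotient of $\Lambda$ is brick-finite.
\item If $e<\infty$, then $\Lambda/(s^e,t^e)$ has dimension $4e$, and the least dimension in which it has infinitely many bricks is $2e$.
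\end{enumerate}
\end{corollary}
\begin{proof}
$(i)$ In a finite-dimensional quotient, we have $s^N=t^N=0$ for some $N$. Since $[i]\neq0$ for $i\neq0$, the element $t^n$ does not annihilate $P_n$, and $s^n$ does not annihilate $I_n$. Thus only finitely many members of $\mathcal B$ are modules over the quotient, and Theorem~\ref{thm:bricks} applies.

$(ii)$ We have $t^eX=Xs^e$, and $X/Xs^e$ has dimension $2e$. This gives the dimension of the quotient. The modules $M(\lambda)$ are annihilated by $s^e$ and $t^e$, so the remaining claim follows from Theorem~\ref{thm:finite}.
\end{proof}

\end{document}
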